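\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dom}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of equilibration]{A short proof of equilibration for \\
degenerate cross-diffusion systems \\ with volume filling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen, J\"ungel, Lin, and Liu proved that the entropy-dissipating weak solutions to a class of degenerate cross-diffusion systems with volume filling converge to their spatial averages. A short proof of this theorem is given, in which the only functional inequality is that of Poincar\'e and Wirtinger. An algebraic identity shows that the degenerate entropy production controls the $L^2$ distance to the steady state, and the square of this distance is comparable to the relative entropy. The argument also yields an exponential decay rate, which the original theorem does not provide, and it works under weaker hypotheses.
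\end{abstract}

\maketitle


\section{Introduction}

This note gives an elementary proof of the main theorem of Chen, J\"ungel, Lin, and Liu \cite{CJLL24} on the large-time behavior of population models with volume filling. In these models, individuals can move only into unoccupied space. Hence, the entropy production loses control of the gradients of the species where no such space is left, and the usual entropy method does not apply directly. We show that it is enough to have free space \emph{on average}, which is guaranteed by mass conservation.

The volume fractions $u=(u_1,\ldots,u_n)$ of the species solve
\begin{align}
  & \pa_t u_i = \diver\sum_{j=1}^n A_{ij}(u)\na u_j
  \quad\mbox{in }\Omega,\ t>0,\ i=1,\ldots,n, \label{1.eq} \\
  & \sum_{j=1}^n A_{ij}(u)\na u_j\cdot\nu = 0\quad\mbox{on }\pa\Omega,\ t>0,
  \qquad u_i(\cdot,0)=u_i^0\quad\mbox{in }\Omega. \label{1.bic}
\end{align}
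Here, $\nu$ is the outer unit normal, and with the fraction $u_0=1-\sum_{i=1}^n u_i$ of free space and constants $D_i>0$,
\begin{equation}\label{1.A}
  A_{ij}(u) = D_i\bigg(p_i(u)q(u_0)\delta_{ij} + u_ip_i(u)q'(u_0)
  + u_iq(u_0)\frac{\pa p_i}{\pa u_j}(u)\bigg).
\end{equation}
We refer to \cite{ZaJu17} for the derivation from a lattice model and for the existence theory. Let $\dom=\{u\in(0,1)^n:\sum_{i=1}^n u_i<1\}$. The entropy density is
$$
  h(u) = \sum_{i=1}^n\big(u_i(\log u_i-1)+1\big) + \int_1^{u_0}\log q(s)ds + \chi(u),
  \quad u\in\dom,
$$
and the hypotheses of \cite{CJLL24} are the following.
\begin{itemize}
\item[\bf (H1)] $\Omega\subset\R^d$, $d\ge 1$, is a bounded convex Lipschitz domain.
\item[\bf (H2)] $u^0\in\dom$ a.e.\ in $\Omega$, and $h(u^0)\in L^1(\Omega)$.
\item[\bf (H3)] $p_i=\exp(\pa\chi/\pa u_i)$ for a convex function $\chi\in C^3(\overline\dom)$.
\item[\bf (H4)] $q\in C^3([0,1])$, $q(0)=0$, $q(1)=1$, and $q>0$, $q'>0$ on $(0,1]$.
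\item[\bf (H5)] $q$ is convex, $q/q'$ is concave, and for some $\beta\in[0,1]$, the function $s^\beta q'(s)/q(s)$ has a finite positive limit as $s\to 0$.
\end{itemize}
The model case is $q(s)=s^\alpha$ with $\alpha\ge 1$.

A weak solution is a function $u:\Omega\times(0,\infty)\to\overline\dom$ such that, for all $T>0$ and $i=1,\ldots,n$,
$$
  \sqrt{q(u_0)},\ \sqrt{q(u_0)u_i},\ u_ip_i(u)\sqrt{q(u_0)}\in L^2(0,T;H^1(\Omega)),
  \quad \pa_t u_i\in L^2(0,T;H^1(\Omega)'),
$$
$u_i(0)=u_i^0$ in $H^1(\Omega)'$, and for every $\phi\in L^2(0,T;H^1(\Omega))$,
$$
  \int_0^T\langle\pa_t u_i,\phi\rangle dt
  = -D_i\int_0^T\!\!\int_\Omega\sqrt{q(u_0)}\big[\na\big(u_ip_i(u)\sqrt{q(u_0)}\big)
  - 3u_ip_i(u)\na\sqrt{q(u_0)}\big]\cdot\na\phi\,dxdt.
$$
Being bounded and continuous in time with values in $H^1(\Omega)'$, such a solution is weakly continuous in $L^2(\Omega)$, so $u(t)$ is defined and $\overline\dom$-valued for every $t\ge 0$. Test functions that are constant in space give mass conservation,
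\begin{equation}\label{1.mass}
  \frac{1}{|\Omega|}\int_\Omega u(t)dx = u^\infty := \frac{1}{|\Omega|}\int_\Omega u^0dx
  \quad\mbox{for }t\ge 0.
\end{equation}
By (H2), $u^\infty$ belongs to the open set $\dom$; in particular, $u_0^\infty:=1-\sum_{i=1}^n u_i^\infty>0$.

As in \cite{CJLL24}, the solution is assumed to satisfy, for some $c_0>0$, the entropy inequality
\begin{equation}\label{1.ei}
  \int_\Omega h(u(t))dx + c_0\int_s^t P(u(r))dr \le \int_\Omega h(u(s))dx
  \quad\mbox{for }0\le s<t,
\end{equation}
with the entropy production
$$
  P(u) = \int_\Omega\bigg(q(u_0)\sum_{i=1}^n|\na\sqrt{u_i}|^2
  + |\na\sqrt{q(u_0)}|^2\bigg)dx.
$$
Since $\sqrt{u_i}$ itself need not be weakly differentiable, the weighted gradient is understood through the product rule (used in the same way in \cite[Section 2.2]{CJLL24}):
\begin{equation}\label{1.prod}
  \sqrt{q(u_0)}\na\sqrt{u_i} = \na\sqrt{q(u_0)u_i} - \sqrt{u_i}\na\sqrt{q(u_0)}.
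\end{equation}

\begin{theorem}[Large-time asymptotics]\label{thm.time}
Assume (H1)--(H5), and let $u$ be a weak solution to \eqref{1.eq}--\eqref{1.A} for which \eqref{1.ei} holds. Then there are constants $C$, $\lambda>0$, depending only on $\Omega$, $n$, $q$, $\chi$, $c_0$, and $u^\infty$, such that
\begin{equation}\label{1.exp}
  \|u(t)-u^\infty\|_{L^2(\Omega)} \le Ce^{-\lambda t}\|u^0-u^\infty\|_{L^2(\Omega)}
  \quad\mbox{for }t\ge 0.
\end{equation}
In particular, $u_i(t)\to u_i^\infty$ strongly in $L^p(\Omega)$ as $t\to\infty$ for $i=1,\ldots,n$ and every $1\le p<\infty$.
\end{theorem}

The last statement is \cite[Theorem 1]{CJLL24}. The rate \eqref{1.exp} seems to be new and costs no additional work. Moreover, the convexity of $\Omega$ can be dropped, and (H5) can be weakened to $\log q\in L^1(0,1)$; see Remark \ref{rem.hyp}.

The proof consists of two estimates for the relative entropy density
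$$
  h^*(u|u^\infty) = h(u)-h(u^\infty)-h'(u^\infty)\cdot(u-u^\infty)
$$
and the entropy production, namely
$$
  \int_\Omega h^*(u|u^\infty)dx \le K\|u-u^\infty\|_{L^2(\Omega)}^2 \le K'P(u).
$$
The first one holds because $h$ is bounded on $\dom$ and twice continuously differentiable near $u^\infty$. For the second one, let $w=\sqrt{q(u_0)}$ and $v=\sqrt{u_i}$, and denote averages over $\Omega$ by a bar. Then
\begin{equation}\label{1.id}
  \overline{w}\,v - \overline{wv} = (wv-\overline{wv}) - v(w-\overline{w}).
\end{equation}
Both brackets on the right are controlled by $P(u)$ through the Poincar\'e--Wirtinger inequality. On the left, $v$ is multiplied by the number $\overline{w}$ instead of the degenerate weight $w$, and mass conservation keeps this number away from zero.

Three ingredients are taken from \cite{CJLL24}: working with the product $\sqrt{q(u_0)u_i}$, bounding the average of $q(u_0)$ by Jensen's inequality, and deducing the boundedness of the entropy from (H5). In that paper, they are combined with logarithmic and convex Sobolev inequalities for two auxiliary entropies, one of them built from $q\circ q$, and with an analysis of pointwise limits along sequences of times. These steps are not needed here. Gradient bounds for the pair $w$, $wv$ were used earlier to obtain compactness \cite{BDPS10,Jue15,ZaJu17}. Estimating the relative entropy of bounded functions by a quadratic expression, in order to apply Poincar\'e's inequality, is also a known device; see, e.g., \cite{DeFe06}.

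We close the introduction with further related results. In \cite{ZaJu17}, exponential decay is stated for $u_0$ if $q'(0)>0$, and for the individual species if in addition $q(0)>0$; see, however, the comment on the Gronwall argument of that paper in \cite[Section 1.2]{HoBu22}. Hopf and Burger \cite{HoBu22} proved convergence without rate for a class of size-exclusion models that contains the case $p_i=1$, $q(s)=s$, for which an argument had been sketched in \cite{BDPS10}. For a biofilm model with a similarly weighted entropy production, an algebraic rate was found in \cite{DMZ19}. Recently, Geltner and J\"ungel \cite{GeJu26} obtained exponential rates when the entropy production dominates $\sum_{i=1}^n\|\na u_i^s\|_{L^2(\Omega)}^2$ for suitable $s>0$. This does not cover the weight $q(u_0)$, which may vanish at points where $u_1,\ldots,u_n$ are all positive.


\section{Proof of Theorem \ref{thm.time}}

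We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\overline{f}=|\Omega|^{-1}\int_\Omega fdx$, and we recall that $\|f-\overline{f}\|\le\|f-c\|$ for every constant $c$. On a bounded Lipschitz domain, the Poincar\'e--Wirtinger inequality holds with a constant $C_P=C_P(\Omega)$:
\begin{equation}\label{2.pw}
  \|f-\overline{f}\| \le C_P\|\na f\| \quad\mbox{for all }f\in H^1(\Omega).
\end{equation}

\subsection{Estimate of the entropy production}

\begin{lemma}\label{lem.P}
Let $u:\Omega\to\overline\dom$ be measurable with $\overline{u}=u^\infty$ and $\sqrt{q(u_0)}$, $\sqrt{q(u_0)u_i}\in H^1(\Omega)$ for $i=1,\ldots,n$. Then
$$
  q(u_0^\infty)^2\|u-u^\infty\|^2 \le 20nC_P^2P(u).
$$
\end{lemma}

\begin{proof}
Fix $i$. The functions $w=\sqrt{q(u_0)}$ and $v=\sqrt{u_i}$ take values in $[0,1]$. By $w\ge w^2$ and Jensen's inequality,
\begin{equation}\label{2.mean}
  \overline{w} \ge \overline{q(u_0)} \ge q(u_0^\infty) > 0.
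\end{equation}
Set $c=\overline{wv}/\overline{w}\in[0,1]$. Since $u_i^\infty$ is the average of $u_i=v^2$,
$$
  \|u_i-u_i^\infty\| \le \|v^2-c^2\| \le 2\|v-c\|.
$$
The left-hand side of \eqref{1.id} equals $\overline{w}(v-c)$. Therefore, \eqref{2.pw}, \eqref{1.prod}, and the Cauchy--Schwarz inequality in $\R^2$ give
$$
  \overline{w}\|v-c\| \le C_P\big(\|\na(wv)\|+\|\na w\|\big)
  \le C_P\big(\|w\na v\|+2\|\na w\|\big) \le C_P\sqrt{5P(u)}.
$$
Altogether, $q(u_0^\infty)\|u_i-u_i^\infty\|\le 2C_P\sqrt{5P(u)}$. We square and sum over $i$.
\end{proof}

\subsection{Estimate of the relative entropy}

\begin{lemma}\label{lem.h}
The function $h$ is continuous on $\overline\dom$, and there exists $K>0$, depending only on $q$, $\chi$, and $u^\infty$, such that
$$
  \tfrac12|u-u^\infty|^2 \le h^*(u|u^\infty) \le K|u-u^\infty|^2
  \quad\mbox{for all }u\in\overline\dom.
$$
\end{lemma}

\begin{proof}
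The function $sq'(s)/q(s)$ is continuous on $(0,1]$ and has a finite limit as $s\to 0$, by (H5) and $\beta\le 1$. Thus, $(\log q)'(s)\le a/s$ for some $a>0$. Integration over $(s,1)$ gives $a\log s\le\log q(s)\le 0$. Hence $\log q\in L^1(0,1)$, and $h$ is continuous, and so bounded, on $\overline\dom$.

Next, $h\in C^2(\dom)$, and for $u\in\dom$ and $z\in\R^n$,
$$
  z^Th''(u)z = \sum_{i=1}^n\frac{z_i^2}{u_i}
  + \frac{q'(u_0)}{q(u_0)}\bigg(\sum_{i=1}^n z_i\bigg)^2 + z^T\chi''(u)z \ge |z|^2.
$$
Taylor's formula yields the lower bound on the convex set $\dom$ and, by continuity, on $\overline\dom$. It also yields the upper bound on a closed ball $B\subset\dom$ centered at $u^\infty$, since $h''$ is bounded on $B$. On $\overline\dom\setminus B$, the upper bound holds because $h^*(\cdot|u^\infty)$ is bounded and $|u-u^\infty|$ exceeds the radius of $B$.
\end{proof}

\subsection{Convergence to the steady state}

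Let $H(t)=\int_\Omega h^*(u(t)|u^\infty)dx$. By \eqref{1.mass}, we have $H(t)=\int_\Omega h(u(t))dx-|\Omega|h(u^\infty)$, so \eqref{1.ei} shows that $H$ is nonincreasing. Lemmas \ref{lem.P} and \ref{lem.h} give, for a.e.\ $r>0$,
$$
  c_0P(u(r)) \ge 2\lambda H(r), \quad\mbox{where }
  \lambda := \frac{c_0q(u_0^\infty)^2}{40nKC_P^2}.
$$
Inserting this into \eqref{1.ei} and using $H(r)\ge H(t)$ for $r\le t$, we obtain
$$
  \big(1+2\lambda(t-s)\big)H(t) \le H(s) \quad\mbox{for }0\le s<t.
$$
We apply this inequality on $k$ consecutive intervals of length $t/k$ and let $k\to\infty$:
$$
  H(t) \le \lim_{k\to\infty}(1+2\lambda t/k)^{-k}H(0) = e^{-2\lambda t}H(0).
$$
By Lemma \ref{lem.h}, this proves \eqref{1.exp} with $C=\sqrt{2K}$. Convergence in $L^p(\Omega)$ follows from H\"older's inequality if $p\le 2$ and from $|u_i-u_i^\infty|^p\le|u_i-u_i^\infty|^2$ if $p>2$. The proof of Theorem \ref{thm.time} is complete. \qed

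\begin{remark}[Weaker hypotheses]\label{rem.hyp}\rm
Theorem \ref{thm.time} holds on every bounded Lipschitz domain and with (H5) replaced by $\log q\in L^1(0,1)$. Indeed, neither the convexity of $\Omega$ nor the concavity of $q/q'$ was used, and the limit in (H5) served only to show that $\log q$ is integrable. The convexity of $q$ entered only in \eqref{2.mean}. To avoid it, set $\delta=u_0^\infty/2$. Distinguishing the cases $u_0\le\delta$ and $u_0>\delta$, we see from the monotonicity of $q$ that $w\ge(u_0-\delta)\sqrt{q(\delta)}$. Hence $\overline{w}\ge\delta\sqrt{q(\delta)}$, and this number takes the place of $q(u_0^\infty)$ in Lemma \ref{lem.P} and in $\lambda$. This admits, for instance, $q(s)=\exp(1-s^{-\gamma})$ with $0<\gamma<1$, which vanishes to infinite order at $s=0$ and violates (H5).
\qed\end{remark}

\begin{remark}[Dependence of the rate on the free space]\label{rem.rate}\rm
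No decay rate can be uniform as $u_0^\infty\to 0$. Let $\Omega=(0,\pi)$, $n=2$, $D_1=D_2=1$, $\chi=0$, and $0<m<1$. Then
$$
  u_{1,2}(x,t) = \frac{1-m}{2}\bigg(1\pm\frac12e^{-q(m)t}\cos x\bigg),
  \qquad u_0(x,t)=m,
$$
solves \eqref{1.eq}--\eqref{1.A} and satisfies \eqref{1.ei} with $c_0=4$. It decays exactly at the rate $q(m)=q(u_0^\infty)$. The simulations in \cite{GeJu18}, which are cited in \cite{CJLL24} as evidence against exponential decay, do not conflict with \eqref{1.exp}. They concern a model with electric drift, in a regime where $u_0$ nearly vanishes on a large part of the domain.
\qed\end{remark}


\end{document}
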